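# Wireless MapReduce Beyond One-Shot Linear Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study MapReduce over a full-duplex interference network with $K$ nodes and computation load $r$. Li, Chen and Wang found the optimal communication load among one-shot linear schemes. Without that restriction the optimum was known for $r\ge\lceil K/2\rceil$, while the general bounds for smaller $r$ did not meet. We determine it for $1\le r\le 1+1/K$, for all $r\ge\lfloor K/2\rfloor$, and for all $r$ when $K\le5$. In particular, it equals $(2K-3)/K^2$ at $r=1$. We also determine the whole tradeoff when transmitters do not cooperate, and show for $K\geq4$ that cooperation helps exactly when $1<r<K-1$. In the remaining range we improve the upper bounds, but a gap remains. The results hold for fading channels and for almost every fixed channel.

## I. Introduction

When the nodes of a computing system share a wireless medium, exchanging intermediate results can take longer than computing them. MapReduce [2] gives a simple model of this cost. There are $K$ nodes, $N$ files and $Q$ output functions. Each file is processed at $r$ nodes on average (*Map*), the missing intermediate values are exchanged (*Shuffle*), and each node evaluates its share of the outputs (*Reduce*).

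Li, Chen and Wang [1] proved that, among one-shot linear schemes, the least normalized duration of the Shuffle phase is
$$
\frac{1-r/K}{\min\{K,2r\}},\qquad r\in\{1,\dots,K\}.
$$
They asked what can be achieved without this restriction.

As an example, take $K=N=Q=4$ and $r=1$. Twelve intermediate values must be delivered. Let one time unit be the time needed to send one value over an interference-free link.

- The best one-shot linear scheme needs $6$ time units.
- The interference alignment schemes of [4], [5] need $60/11$ time units.
- The scheme of this paper needs $5$ time units, which is optimal.

We write the unrestricted optimum as
$$
L^*(r)=\frac{K-r+\Gamma(r)}{K^2}.\tag{1}
$$
The term $(K-r)/K^2$ is the time a node needs to receive its own data, and $\Gamma(r)$ is the *overhead* caused by interference. Among other results, we show that $\Gamma(1)=K-2$, and that $\Gamma(r)=1/\binom{2r}{r-1}$ when $K=2r+1$.

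The difficulty lies in the achievability. We treat the channel coefficients as variables and separate signals by their poles. In the main construction, a change of variables turns all interference into polynomials of small degree in one variable, while every desired signal acquires a pole of its own. A general lemma converts such identities into codes.

***Related work:*** Coded MapReduce over a noiseless shared link was studied in [3]. Interference alignment was brought to the full-duplex problem in [4]–[6], and was combined with neutralization in [8]. Bi, Wigger and Wu [5] gave a general converse and showed that the scheme of [1] is optimal for $r\ge\lceil K/2\rceil$. The closest work is by Bi and Wigger [7]. They improved the upper bound at $r=\lfloor (K-1)/2\rfloor$ for $5\le K\le15$, using computer verification for $K\ge6$, and proved a converse for non-cooperative schemes. The case $r=1$ is the full-duplex network of Cadambe and Jafar [9], who placed its sum degrees of freedom (DoF) between $K(K-1)/(2K-2)$ and $K(K-1)/(2K-3)$.

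We use several known ideas:

- monomial signal spaces [10] and real interference alignment [13];
- multicast groups [5], [12];
- separating Cauchy terms from polynomial terms, as in the cross subspace alignment developed for private information retrieval [11];
- collecting zero-forced interference in a small space or at few nodes [6], [7];
- the Jacobian test for algebraic independence [15].

Section II gives the model and Section III states the results. Section IV contains two examples. The converse is proved in Section V and the achievability in Section VI. Section VII concludes.

We write $[a:b]$ for the integers from $a$ to $b$, and $\mathbf e_i$ for a unit vector. The matrix $H_{\mathcal R,\mathcal S}$ consists of the channel coefficients from the nodes in $\mathcal S$ to those in $\mathcal R$.

## II. System model

There are $K\ge3$ nodes, and $Q$ is a multiple of $K$.

***Map phase:*** File $n$ is stored at a nonempty set $\mathcal S_n$ of nodes. Each of them computes the intermediate values $a_{1,n},\dots,a_{Q,n}$. All intermediate values are independent and uniform on $B$ bits. The computation load is $r=\frac1N\sum_n|\mathcal S_n|$.

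***Shuffle phase:*** Over $T$ channel uses, Node $i$ sends a signal $X_i$ of average power at most $P$. It may be any function of the node's intermediate values and of the channel coefficients. Node $k$ removes its own signal and observes
$$
Y_k(t)=\sum_{i\ne k}h_{k,i}(t)X_i(t)+Z_k(t),
$$
where the noises are i.i.d. $\mathcal{CN}(0,1)$. All nodes know the coefficients. We consider two channel models.

- *Fixed channel.* The coefficients are constant, as in [1]. Our statements hold for Lebesgue-almost every choice in $\mathbb C^{K(K-1)}$.
- *Fading channel.* The vector of coefficients is i.i.d. over time, with a bounded density of bounded support.

***Reduce phase:*** Each node is responsible for $Q/K$ of the functions, and must recover all intermediate values of these functions.

A pair $(r,L)$ is achievable if, for every $\epsilon>0$, some $N$ and some placement of load at most $r+\epsilon$ have the following property. For all large $P$, the error probability can be made to vanish as $B\to\infty$ with
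$$
\frac{T\log P}{NQB}\le L+\epsilon .
$$
This is the normalization of [1]. Let $L^*(r)$ be the infimum of the achievable $L$, and define $\Gamma$ by (1). Dividing the files between two schemes shows that $L^*$ and $\Gamma$ are convex.

Following [7], a scheme is *non-cooperative* if each intermediate value is divided into parts, one for each node that stores it, and $X_i$ depends only on the parts assigned to Node $i$. Receivers may still use everything they store. We write $L^{\rm nc}(r)$ for the optimum in this class. It is also convex.

## III. Main results

For integers $1\le t\le K/2$ and $s\in[1:K]$, define
$$
\phi_t(s)=\frac{\binom{t-1}{s-1}}{\binom{K-1}{s-1}}\Bigl(K-2t+\frac{t-s}{s}\Bigr),\qquad
\psi(s)=\frac{(K-s)(K-1-s)}{s(K-1)},
$$
with $\phi_t(s)=0$ for $s>t$. Extend both functions linearly between consecutive integers.

**Theorem 1.** *For every real $r\in[1,K]$,*
$$
\Gamma(r)\ge\max_t\phi_t(r).\tag{2}
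$$
*Equality holds in the following cases.*

1. *If $1\le r\le1+1/K$, then $\Gamma(r)=(K-2)(2-r)$. In particular, $L^*(1)=(2K-3)/K^2$.*
2. *If $r\ge\lceil K/2\rceil$, then $\Gamma(r)=0$. If $K=2m+1$ and $m\le r\le m+1$, then*
$$
\Gamma(r)=\frac{m+1-r}{\binom{2m}{m-1}}.
$$
3. *If $K\le5$, equality holds for every $r$. For $K=5$, the graph of $\Gamma$ is the polygonal line through $(1,3)$, $(\frac95,\frac35)$, $(2,\frac14)$, $(3,0)$ and $(5,0)$.*

**Theorem 2.** *For every $K$ and every real $r\in[1,K]$,*
$$
L^{\rm nc}(r)=\frac{K-r+\psi(r)}{K^2}.
$$

**Theorem 3.** *Let $r\in[2:K-2]$ and $d=K-2r$.*

1. *We have $\Gamma(r)\le\dfrac{Kr}{Kr+r-1}\,\psi(r)$.*
2. *If $d=2$, then $\Gamma(r)\le\dfrac{2(r+2)}{r(3r-1)}$.*
3. *If $d\ge1$ and $b=\lfloor (r-1)/d\rfloor$, then $\Gamma(r)\le (K-r)\,d^2\big/\binom{2b}{b}$.*

**Remark 1** (What is new). Our contribution is the achievability. Inequality (2) is essentially the converse of [5]. The bound stated there has $t-s$ in place of $(t-s)/s$. The two agree for $s=1$ and $s=t$, the only nonzero terms that matter in cases 1–3. The lower bound in Theorem 2 was proved in [7] for the symmetric placement. We prove both converses for arbitrary placements and both channel models.

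**Remark 2** (Comparison). At $r=1$ the sum DoF is $K(K-1)/(2K-3)$, which meets the upper bound of [9]. The schemes of [4], [5] reach $(K^2-K-1)/(2K-3)$.

The relative overhead $\Gamma(r)/(K-r)$ compares with [7] as follows.

| | Bound of [7], $5\le K\le15$ | This paper, all $K$ |
|---|---|---|
| $K=2r+1$ | $\dfrac1{2r(2r-1)}$ | $\dfrac1{r\binom{2r}{r}}$ (optimal) |
| $K=2r+2$, $r\ge2$ | $\dfrac1{r^2}$ | $\dfrac2{r(3r-1)}$ |

For $K\ge4$ and every integer $r<K/2$, our bounds are strictly below those of [1], [4], [5] and [7]. The only exception is $(K,r)=(5,2)$, where the bound of [7] is already optimal.

**Remark 3** (Cooperation). Let $K\ge4$. Theorems 1–3 and convexity show that $L^*(r)<L^{\rm nc}(r)$ if and only if $1<r<K-1$. For fixed $d\ge1$, Theorem 3 and the bound $\phi_r(r)=d/\binom{K-1}{r-1}$ give $\Gamma(r)=2^{-\Theta(K)}$. Without cooperation the overhead tends to $1/2$.

**Remark 4** (Mixed placements). For $K=5$ the optimal curve has a corner at $r=9/5$. Time-sharing between integer loads is therefore not optimal in general.

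## IV. Examples

### A. The example of $K=4$ and $r=1$

Write each channel coefficient as
$$
h_{j,i}=\frac{c_{j,i}}{x-z_{j,i}}.
$$
This imposes no constraint, since $c_{j,i}$ can be solved for. To reach Node 2, Node 1 multiplies its symbol by $(x-z_{3,1})(x-z_{4,1})$. The symbol arrives at Nodes 3 and 4 with gains $c_{3,1}(x-z_{4,1})$ and $c_{4,1}(x-z_{3,1})$. Both are polynomials of degree one. At Node 2 its gain has a pole at $z_{2,1}$.

Treat all twelve ordered pairs in this way. Each node sees interference in the span of $1$ and $x$, together with three desired signals with distinct poles. If the $c_{j,i}$ and $z_{j,i}$ are regarded as scalars, five dimensions per node carry twelve symbols. Lemma 2 below justifies this count, which gives $L=5/16$.

### B. The example of $K=5$ and $r=2$

Nodes 1 and 2 send two symbols to Node 3, using the columns of $H_{\{4,5\},\{1,2\}}^{-1}$ as beams. Nodes 4 and 5 receive these symbols with gain $0$ or $1$.

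If every pair of nodes serves every other node in this way, all interference occupies one dimension. The twelve desired gains at a node have six different determinants as denominators, and they are linearly independent. Thus $13$ dimensions per node carry $60$ symbols, and $L=13/100$.

## V. Converse proof for Theorems 1 and 2

Let $p_s$ be the fraction of files stored at exactly $s$ nodes. Let $C_k$ be the set of intermediate values stored at Node $k$, and $D_k$ the set it needs but lacks. Then
$$
\sum_kH(D_k)=NQB\,(K-r)/K.
$$
All information quantities are conditioned on the channel coefficients. The symbol $\gtrsim$ hides an additive term $O(T)+o(B)$, whose first constant does not depend on $P$.

Let $\tilde X_i=X_i+\tilde Z_i$, where the $\tilde Z_i$ are new independent unit Gaussian noises. For a set $U$ of intermediate values, with complement $U^c$, put
$$
J(U)=I(U;\tilde X\mid U^c)=h(\tilde X\mid U^c)-h(\tilde Z).
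$$

**Lemma 1.**

*(a) If $U\cap C_k=\emptyset$, then $J(U)\gtrsim H(U\cap D_k)+J(U\setminus D_k)$.*

*(b) Let $\mathcal T,\mathcal R$ be disjoint sets of $t$ nodes. Suppose that $U$ avoids $C_j\cup D_j$ for all $j\in\mathcal R$, and that $U^c$ determines the inputs outside $\mathcal T$. Then*
$$
tT\log P\gtrsim\sum_{j\in\mathcal R}H(D_j)+J(U).
$$

*Proof.* (a) Put $V=U\cap D_k$. The chain rule gives
$$
J(U)=I(V;\tilde X\mid U^c)+J(U\setminus D_k).
$$
Since $C_k\subseteq U^c$, Fano's inequality gives $I(V;Y_k\mid U^c)\gtrsim H(V)$. Moreover,
$$
I(V;Y_k\mid\tilde X,U^c)\le h\Bigl(Z_k-\sum_{i\ne k}h_{k,i}\tilde Z_i\Bigr)-h(Z_k)=O(T).
$$
Hence $I(V;\tilde X\mid U^c)\gtrsim H(V)$.

(b) For $j\in\mathcal R$, the power constraint and Fano's inequality give
$$
T\log P\gtrsim I(U^c;Y_j)+I(U;Y_j\mid U^c)\gtrsim H(D_j)+I(U;Y_j\mid U^c).
$$
The outputs are independent given all intermediate values, so
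$$
\sum_{j\in\mathcal R}I(U;Y_j\mid U^c)\ge I(U;Y_{\mathcal R}\mid U^c).
$$
From $Y_{\mathcal R}$ and $U^c$ one can compute $X_{\mathcal T}+H_{\mathcal R,\mathcal T}^{-1}Z_{\mathcal R}$. Therefore
$$
I(U;\tilde X\mid Y_{\mathcal R},U^c)\le h(\tilde Z_{\mathcal T}-H_{\mathcal R,\mathcal T}^{-1}Z_{\mathcal R})-h(\tilde Z_{\mathcal T})=O(T).
$$
In the fading model the last step uses the local integrability of $\log|\det H_{\mathcal R,\mathcal T}|$. Thus $I(U;Y_{\mathcal R}\mid U^c)\gtrsim J(U)$, and summing over $j$ proves the claim. ∎

### A. Arbitrary schemes

Let $U_{\mathcal T}$ consist of the needed values whose receiver and whole storage set lie in $\mathcal T$. Give each such value the weight $B/s$, where $s$ is the size of its storage set. We claim that $J(U_{\mathcal T})$ is, in the sense of $\gtrsim$, at least their total weight. The proof is the induction of [3], on $t=|\mathcal T|$.

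The case $t=1$ is empty. For $t\ge2$ and $i\in\mathcal T$, the set $C_i$ determines $X_i$. Hence
$$
J(U_{\mathcal T}\setminus C_i)\le h(\tilde X_{\mathcal T\setminus i}\mid\tilde X_i,U_{\mathcal T}^c)-h(\tilde Z_{\mathcal T\setminus i}).
$$
Sum over $i$, use subadditivity of entropy, and apply Lemma 1(a). This gives
$$
(t-1)J(U_{\mathcal T})\ge\sum_{i\in\mathcal T}J(U_{\mathcal T}\setminus C_i)
\gtrsim\sum_{i\in\mathcal T}\bigl[H(U_{\mathcal T}\cap D_i)+J(U_{\mathcal T\setminus i})\bigr].
$$
By induction, a value stored at $s$ nodes contributes
$$
B+(t-s-1)B/s=(t-1)B/s
$$
to the right side. This proves the claim.

Now take disjoint sets $\mathcal T,\mathcal R$ of size $t$. Let $U$ consist of the needed values that are stored only in $\mathcal T$ and whose receiver is outside $\mathcal R$. Apply Lemma 1(a) to each of the $K-2t$ nodes outside $\mathcal T\cup\mathcal R$, and then apply the claim. Each file stored at exactly $s$ nodes, all in $\mathcal T$, contributes
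$$
\frac{QB}{K}\Bigl(K-2t+\frac{t-s}{s}\Bigr)
$$
to the resulting lower bound on $J(U)$.

A random $\mathcal T$ contains a given $s$-set with probability $\frac tK\binom{t-1}{s-1}/\binom{K-1}{s-1}$. Average Lemma 1(b) over $(\mathcal T,\mathcal R)$, and let $B\to\infty$ and then $P\to\infty$. We obtain
$$
K^2L\ge K-r+\sum_sp_s\phi_t(s).
$$
Since $(t-s)/(K-s)\le1/2$, we have $0\le\phi_t(s+1)\le\phi_t(s)/2$. So $\phi_t$ is nonincreasing and convex, and Jensen's inequality proves (2).

### B. Non-cooperative schemes

Lemma 1 also applies when the parts of the intermediate values are treated as separate values. Choose distinct nodes $i,j$ and an ordering of the other nodes, uniformly at random. Let $U$ contain each needed part that is assigned to Node $i$ and whose receiver $k$ and storage set $\mathcal S$ satisfy both of the following:

- $j\notin\mathcal S\cup\{k\}$;
- $k$ precedes every node of $\mathcal S\setminus\{i\}$.

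Apply Lemma 1(a) to the nodes in order. At the turn of any node, all parts of $U$ that it stores have already been removed. Hence $J(U)\gtrsim H(U)$.

A needed part with $|\mathcal S|=s$ belongs to $U$ with probability $\frac1K\cdot\frac{K-1-s}{K-1}\cdot\frac1s$. Averaging Lemma 1(b) with $\mathcal T=\{i\}$ and $\mathcal R=\{j\}$ gives
$$
K^2L\ge K-r+\sum_sp_s\psi(s).
$$
On the integers, $(K-1)\psi(s)=K(K-1)/s+s-(2K-1)$ is convex and nonincreasing. Jensen's inequality proves the lower bound of Theorem 2.

## VI. Achievability proof for Theorems 1–3

### A. From alignment patterns to codes

Let $\mathbb F$ be the field of rational functions over $\mathbb Q$ in the variables $h_{j,i}$, $j\ne i$, and finitely many auxiliary variables. A *pattern* consists of a subfield $\mathbb E\subseteq\mathbb F$ and finitely many *streams*.

A stream $\sigma$ has a receiver $k_\sigma$, a storage set $\mathcal S_\sigma$ not containing $k_\sigma$, and a beam $v_\sigma\in\mathbb F^K$ supported on $\mathcal S_\sigma$. Its *gain* at a node $j\notin\mathcal S_\sigma$ is
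$$
g_{j,\sigma}=\sum_{i\in\mathcal S_\sigma}h_{j,i}v_{\sigma,i}.
$$
Nodes in $\mathcal S_\sigma$ can subtract the stream.

Let $I_j$ be the $\mathbb E$-span of the gains $g_{j,\sigma}$ with $j\notin\mathcal S_\sigma\cup\{k_\sigma\}$. The pattern is *decodable* if, for each $j$, the gains $g_{j,\sigma}$ with $k_\sigma=j$ are linearly independent over $\mathbb E$ modulo $I_j$.

**Lemma 2.** *Suppose that a decodable pattern has $n$ streams, of which $n_s$ have storage sets of size $s$. Suppose that $\sum_j\dim_{\mathbb E}I_j\le\iota$. Put $\Lambda=\sum_sn_s/(K-s)$. Then*
$$
\Gamma(K-n/\Lambda)\le\iota/\Lambda .
$$
*In particular, if all storage sets have size $r$, then $\Gamma(r)\le(K-r)\iota/n$. If every beam has one nonzero entry, the scheme is non-cooperative.*

*Proof.* Fix $\eta>0$.

*Step 1: rational scalars.* Expand all interfering gains in fixed bases of the $I_j$. Only finitely many elements of $\mathbb E$ occur as coefficients. Let $W_\nu$ be the $\mathbb Q$-span of the monomials of degree at most $\nu$ in these elements. Its dimension grows at most polynomially in $\nu$. So for some $\nu$,
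$$
\dim W_{\nu+1}\le(1+\eta)\,\omega,\qquad\omega=\dim W_\nu .
$$
Replace each stream by $\omega$ streams with beams $wv_\sigma$, where $w$ runs through a basis of $W_\nu$. The interference at Node $j$ now has $\mathbb Q$-dimension at most $(1+\eta)\,\omega\dim_{\mathbb E}I_j$. The desired gains are independent over $\mathbb Q$ modulo this interference.

*Step 2: symmetry.* Superpose all $K!$ relabelings of the pattern, multiplying the beams of each copy by a new auxiliary variable. Then multiply all beams by a common denominator. The gains at each node are now polynomials, and they span a $\mathbb Q$-space of dimension at most
$$
\tau=\bigl\lfloor(K-1)!\,\omega\,(n+(1+\eta)\iota)\bigr\rfloor .
$$
At each node, choose a basis $f_1,f_2,\dots$ consisting of the desired gains and a basis of the interference. Scale the latter so that every interfering gain is an integer combination of it. The $f_l$ have rational coefficients, so they are also independent over $\mathbb C$. We show next that every stream can carry $1/\tau$ DoF.

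*Step 3: fading channels.* At each channel use, draw the auxiliary variables independently and uniformly from the unit disc. Each stream repeats one Gaussian code symbol over $\tau$ uses, multiplied each time by the current value of its beam. The beams are bounded, so the symbol power can be a constant multiple of $P$.

The matrix of values of the $f_l$ at the $\tau$ uses has full column rank almost surely. After zero-forcing, each desired stream therefore sees a scalar Gaussian channel with signal-to-noise ratio $\gamma P$. Here $\gamma>0$ almost surely, and its law does not depend on $P$. The rate per block is $\mathrm E\log(1+\gamma P)\ge(1-o(1))\log P$. An averaging argument fixes the auxiliary values as part of the code.

*Step 4: fixed channels.* We use the following consequence of Kleinbock's theorem [14, Theorem 1.1], applied to the ratios $f_l/f_1$. Suppose that at most $\tau$ complex polynomials $f_l$ are linearly independent over $\mathbb R$, where $\tau\geq2$. Then at almost every point there is $\gamma>0$ such that
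$$
\Bigl|\sum_lm_lf_l\Bigr|\ge\gamma\,\bigl(\max_l|m_l|\bigr)^{-(\tau-2)/2-\eta}
$$
for all nonzero integer vectors $(m_l)$. By Fubini's theorem, almost every channel admits auxiliary values for which this holds at every node. Only countably many choices of pattern and $\eta$ are needed.

Each stream sends an integer in $[1:A]$, multiplied by $A^{(\tau-2)/2+2\eta}$ and by its beam. The power is $O(A^{\tau+4\eta})$. Each node receives a scaled integer combination of the $f_l$ with coefficients $O(A)$. Distinct such combinations are at distance $\Omega(A^\eta)$, so the symbol error probability vanishes as $A\to\infty$. By Fano's inequality, an outer code achieves the rate $(1-o(1))\log A$. This is $1/(\tau+4\eta)$ DoF.

*Step 5: placement.* Spread a fraction $n_s/((K-s)\Lambda)$ of the files evenly over the $s$-sets of nodes. The computation load is $K-n/\Lambda$. Each pair $(k,\mathcal S)$ with $k\notin\mathcal S$ and $|\mathcal S|=s$ has
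$$
\frac{K!\,\omega\,n_s}{(K-s)\binom Ks}
$$
streams. Hence every stream must carry $NQB/(K\Lambda K!\,\omega)$ bits. Letting $\eta\to0$ gives $L\le(n+\iota)/(K^2\Lambda)$, which is the claim. ∎

### B. The case of general $r$

Fix $s\in[1:K-1]$. For each $i$, list the other $K-1$ nodes in increasing order. For $l\in[1:K-1]$, let $G_{i,l}$ consist of the $s$ cyclically consecutive nodes of this list that start at position $l$.

Take independent variables $x$, $z_{i,l}$ and $c_{j,i}$. Put
$$
h_{j,i}(x)=\frac{c_{j,i}}{\prod_{l:\,j\in G_{i,l}}(x-z_{i,l})},\qquad
\Pi_i(x)=\prod_{l=1}^{K-1}(x-z_{i,l}).\tag{3}
$$
Let $\mathbb E=\mathbb Q(c,z)$ and $\mathbb F=\mathbb E(x)$. The $h_{j,i}$ can replace the $c_{j,i}$ as free generators of $\mathbb F$, so $\mathbb F$ has the required form. Each $h_{j,i}\Pi_i$ is a polynomial in $x$ of degree $\delta=K-1-s$.

*Multicast streams.* For each $i$, $l$ and $k\in G_{i,l}$, take a stream with receiver $k$, storage set $(G_{i,l}\setminus\{k\})\cup\{i\}$, and beam
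$$
\frac{\Pi_i(x)}{x-z_{i,l}}\,\mathbf e_i .
$$
At a node outside $G_{i,l}\cup\{i\}$, the gain is a polynomial of degree less than $\delta$. At Node $k$ it has a single pole, at $z_{i,l}$. Different streams with the same receiver have different poles. The pattern is therefore decodable, with
$$
n=K(K-1)s,\qquad\iota=K(K-1-s).
$$
Lemma 2 gives overhead $\psi(s)$ without cooperation. Together with convexity and the trivial case $r=K$, this proves Theorem 2. It also gives $\Gamma(1)\le K-2$.

*Additional streams.* Let $s'\in\{s,s+1\}$ with $2\le s'\le K-1$. For each $a\in[2:K]$, introduce a variable $y_a$. Let $\mathcal R_a$ consist of the nodes in positions $s'+1,\dots,K-1$ of the list of $a$. Node 1 is in position 1.

For $j\in\mathcal R_a$, we no longer keep $c_{j,a}$ free. We define it by
$$
h_{j,a}(y_a)=h_{j,1}(y_a).\tag{4}
$$
Let $\mathbb E$ be generated by the $z_{i,l}$, the $y_a$ and the remaining $c_{j,i}$. Let $\mathbb F=\mathbb E(x)$.

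We must check that the $h_{j,i}(x)$ are still part of a free generating set of $\mathbb F$. Consider $x$, the $y_a$, all $h_{j,i}(x)$, and all $z_{i,l}$ except those with $i\ge2$ and $l>s'$. Their number equals the transcendence degree of $\mathbb F$, so it suffices to show that they generate $\mathbb F$.

They determine the $c_{j,1}$, and hence the $h_{j,1}(y_a)$. If $j$ has position $l>s'$ in the list of $a$, then (3) and (4) give
$$
h_{j,a}(x)=h_{j,1}(y_a)\prod_{l'=l-s+1}^{l}\frac{y_a-z_{a,l'}}{x-z_{a,l'}} .
$$
These equations determine $z_{a,s'+1},z_{a,s'+2},\dots$ rationally, one after another. Then (3) determines all the $c_{j,i}$, as required.

For each $a$ and each node $k$ in positions $2,\dots,s'$ of its list, add a stream with receiver $k$, storage set $[1:K]\setminus(\mathcal R_a\cup\{k\})$, and beam
$$
\frac1{x-y_a}\left(\frac{\Pi_a(x)}{\Pi_a(y_a)}\,\mathbf e_a-\frac{\Pi_1(x)}{\Pi_1(y_a)}\,\mathbf e_1\right).
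$$
Its gain at Node $j$ is a polynomial of degree less than $\delta$, plus
$$
\frac{h_{j,a}(y_a)-h_{j,1}(y_a)}{x-y_a}.
$$
The residue vanishes on $\mathcal R_a$ by (4). It is nonzero at $k$, because $c_{k,a}$ is free. So the pattern remains decodable with the same $\iota$, and it has $(K-1)(s'-1)$ more streams.

Taking $s=s'=r$ gives $n=(K-1)(Kr+r-1)$. This proves part 1 of Theorem 3.

Taking $s=1$ and $s'=2$ gives $n=K^2-1$ and $\Lambda=(K^2-K-1)/(K-2)$. The computation load is
$$
r_0=1+\frac{K-1}{K^2-K-1}>1+\frac1K,
$$
and the overhead is $K(K-2)/\Lambda=(K-2)(2-r_0)=\phi_1(r_0)$. Convexity and (2) now prove part 1 of Theorem 1.

### C. The case of $r\ge\lfloor K/2\rfloor$

Let $K/2\le r<K$ be an integer. A single stream can be zero-forced at all $K-1-r\le r-1$ nodes that neither store nor want it. Then $\iota=0$ and $\Gamma(r)=0$, as in [1].

Now let $K=2m+1$ and $\mathbb E=\mathbb Q$. For each receiver $k$ and each $m$-set $\mathcal S$ not containing $k$, let $\mathcal R$ be the remaining $m$ nodes. Take $m$ streams whose beams are the columns of $H_{\mathcal R,\mathcal S}^{-1}$. Every interfering gain is $0$ or $1$, so $\iota=K$.

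Suppose that a combination of the desired gains at Node $k$ is constant:
$$
\sum_{\mathcal S}\frac{H_{\{k\},\mathcal S}\operatorname{adj}(H_{\mathcal R,\mathcal S})\,\lambda_{\mathcal S}}{\det H_{\mathcal R,\mathcal S}}\in\mathbb Q,\qquad\lambda_{\mathcal S}\in\mathbb Q^m .
$$
The denominators are distinct irreducible polynomials, so each divides its own numerator. They do not involve row $k$. Hence $\det H_{\mathcal R,\mathcal S}$ divides every entry of $\operatorname{adj}(H_{\mathcal R,\mathcal S})\lambda_{\mathcal S}$. These entries have degree at most $m-1$, so they vanish, and $\lambda_{\mathcal S}=0$.

The pattern is decodable with $n=Km\binom{2m}{m}$. Therefore
$$
\Gamma(m)\le\frac{m+1}{m\binom{2m}{m}}=\frac1{\binom{2m}{m-1}}=\phi_m(m).
$$
Convexity and (2) prove part 2 of Theorem 1.

### D. The case of $K\le5$

For $K=3,4$, the points already obtained and convexity give $\Gamma=\phi_1$. For $K=5$ it remains to achieve $(\frac95,\frac35)$.

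Use the multicast streams of Section VI-B with $s=1$. After renaming, $h_{j,i}=c_{j,i}/(x-z_{j,i})$ and $\mathbb E=\mathbb Q(c,z)$. Add the $60$ streams of Section VI-C. Their interfering gains are constants, so we can keep $\iota=15$.

Fix a receiver $k$, and let $\mathcal S=\{a,b\}$ and $\mathcal R=\{j,l\}$. The numerator of $\det H_{\mathcal R,\mathcal S}$ is
$$
c_{j,a}c_{l,b}(x-z_{j,b})(x-z_{l,a})-c_{j,b}c_{l,a}(x-z_{j,a})(x-z_{l,b}).
$$
It is linear in $c_{j,a}$ with coprime coefficients. By Gauss's lemma it is an irreducible quadratic over $\mathbb E$. The quadratics of different pairs $(\mathcal R,\mathcal S)$ are coprime.

Let $\zeta$ be a root, so that $\zeta\notin\mathbb E$. At $x=\zeta$, row $j$ of $H_{\mathcal R,\mathcal S}$ is $\mu$ times row $l$, where $\mu=h_{j,a}(\zeta)/h_{l,a}(\zeta)$. This is a nonconstant Möbius function of $\zeta$ over $\mathbb E$, so $\mu\notin\mathbb E$.

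Consider a combination of the two desired gains from $\mathcal S$, with coefficients $\lambda_1,\lambda_2\in\mathbb E$. By Cramer's rule it has denominator $\det H_{\mathcal R,\mathcal S}$, and its numerator at $\zeta$ is
$$
\pm(\lambda_1-\mu\lambda_2)\det H_{\{k,l\},\mathcal S}(\zeta).
$$
This is nonzero unless $\lambda_1=\lambda_2=0$. No other gain at Node $k$ has a pole at $\zeta$, so the pattern is decodable.

We have $n_1=20$, $n_2=60$ and $\Lambda=25$. Lemma 2 gives $\Gamma(\frac95)\le\frac35$. The polygonal line in Theorem 1 equals $\max\{\phi_1,\phi_2\}$, which proves part 3.

### E. The case of $K=2r+2$

Name the nodes $p$, $q$ and $a_i,b_i$ for $i\in[1:r]$. Write $\bar w$ for the partner of $w$ in its pair $\{a_i,b_i\}$. We use the following streams.

- For each $w$ in pair $i$, a *base* stream has receiver $\bar w$ and storage set $\{w\}\cup\{a_l:l\ne i\}$.
- For each such $w$ and each $j\ne i$, a *variant* is obtained by replacing $a_j$ with $b_j$ in that storage set.
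- For each $j\ne i$, a *cross* stream has receiver $a_j$ and storage set $\{a_i,b_i\}\cup\{a_l:l\ne i,j\}$.

There are $n=3r^2-r$ streams. Each is zero-forced at the set $\mathcal Z$ of the remaining $r-1$ paired nodes, and is normalized to have gain $1$ at $q$. Let $f_\sigma$ be its gain at $p$, and $g_\sigma$ its gain at its receiver. With $\mathbb E$ generated by the $f_\sigma$, we have $\iota=2$.

Fix a receiver $k$, and let $g_0$ be the gain of its base stream. It suffices to show that all the $f_\sigma$, together with the ratios $g_\sigma/g_0$ of the other streams for $k$, are algebraically independent. We show that their Jacobian has full row rank.

For paired nodes $w$ and $z\notin\{w,\bar w\}$, substitute
$$
h_{\bar w,w}=h_{q,w}=1,\qquad h_{p,w}=\theta_w,\qquad h_{z,w}=\epsilon u_{z,w}.
$$
Solving the zero-forcing equations for a base stream or a variant gives
$$
f=\theta_w+\epsilon\sum_{z\in\mathcal Z}(\theta_w-\theta_{\bar z})u_{z,w}+O(\epsilon^2),\qquad
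g=1+\epsilon\sum_{z\in\mathcal Z}u_{z,w}+O(\epsilon^2).
$$
For a cross stream, with $\rho=u_{b_j,a_i}/u_{b_j,b_i}$, it gives
$$
f=\frac{\theta_{a_i}-\rho\,\theta_{b_i}}{1-\rho}+O(\epsilon),\qquad
g=\epsilon\,\frac{u_{a_j,a_i}-\rho\,u_{a_j,b_i}}{1-\rho}+O(\epsilon^2).
$$

Subtract from each variant's $f$ that of its base stream, and subtract $1$ from each variant's ratio. Divide these differences, and the ratios of the cross streams, by $\epsilon$. These operations preserve the rank for $\epsilon\neq0$. It is enough to find full rank in the limit $\epsilon\to0$.

In the limit, the base streams give the $\theta_w$. Every other function depends only on the $\theta_w$ and on one block $(j,i)$ of four variables $u_{z,w}$, with $z$ in pair $j$ and $w$ in pair $i$. In this block the functions $f$ determine $\rho$ and the two forms
$$
(\theta_w-\theta_{b_j})u_{a_j,w}-(\theta_w-\theta_{a_j})u_{b_j,w},\qquad w\in\{a_i,b_i\}.
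$$
Fixing these three quantities leaves a line, parametrized by $u_{b_j,b_i}$. Put $\lambda_w=(\theta_w-\theta_{a_j})/(\theta_w-\theta_{b_j})$. Along the line, the three functions that a ratio can contribute have the following slopes.

| Function | Slope |
|---|---|
| $u_{a_j,a_i}-u_{b_j,a_i}$ | $\rho(\lambda_{a_i}-1)$ |
| $u_{a_j,b_i}-u_{b_j,b_i}$ | $\lambda_{b_i}-1$ |
| $(u_{a_j,a_i}-\rho u_{a_j,b_i})/(1-\rho)$ | $\rho(\lambda_{a_i}-\lambda_{b_i})/(1-\rho)$ |

All three slopes are nonzero.

If $k$ lies in pair $i_0$, its variants use the blocks $(j,i_0)$ and its cross streams use the blocks $(i_0,i)$. Thus each block contains at most one ratio for $k$, and the Jacobian has full row rank. Lemma 2 gives $\Gamma(r)\le2(r+2)/(3r^2-r)$, which is part 2 of Theorem 3.

### F. The case of small $d=K-2r$

Set aside Nodes 1 and 2 and $d$ further nodes $\ell_1,\dots,\ell_d$. Divide the other $2(r-1)$ nodes into $d$ blocks, where block $u$ has size $2r_u$ with $r_u\ge b$. Put $M=\binom{2b}{b}$. In each block $u$, choose distinct $r_u$-subsets $\mathcal S_{u,0},\dots,\mathcal S_{u,M-1}$.

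Put $x_u=h_{\ell_u,1}$, and let $\mathbb E$ be generated by all other channel variables. For each vector $\alpha$ of $d$ nonnegative integers with sum less than $M$, put
$$
\mathcal S_\alpha=\{1\}\cup\bigcup_u\mathcal S_{u,\alpha_u}.
$$
Let $w_\alpha\in\mathbb E^K$ be the beam on $\mathcal S_\alpha$ that has first entry $1$ and is zero-forced at the other $r-1$ nodes of the blocks. Its gain at $\ell_u$ has the form $x_u-z_{\alpha,u}$, with $z_{\alpha,u}\in\mathbb E$. Its gain at Node 2 is a nonzero element of $\mathbb E$.

We claim that polynomials of degree less than $M$ interpolate uniquely on the points $z_\alpha\in\mathbb E^d$. It suffices to check this after a specialization. Set to zero all links from block $u$ to the other blocks and to the nodes $\ell_{u'}$ with $u'\ne u$.

Then $z_{\alpha,u}$ depends only on $\alpha_u$. It involves $h_{\ell_u,i}$ exactly for $i\in\mathcal S_{u,\alpha_u}$, so different $\alpha_u$ give different values. The points form a triangular part of a product grid. On these points the Newton interpolation basis has a triangular evaluation matrix with nonzero diagonal, which proves the claim.

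Let $f_\alpha\in\mathbb E[x_1,\dots,x_d]$ be the corresponding Lagrange polynomials. Send stream $\alpha$ to Node 2 with beam $f_\alpha w_\alpha$. Node 2 sees no interference, and its gains are independent.

At $\ell_u$, every gain $(x_u-z_{\alpha,u})f_\alpha$ has degree at most $M$ and vanishes at all the interpolation points. Such polynomials form a space of dimension
$$
\binom{M+d}{d}-\binom{M+d-1}{d}=\binom{M+d-1}{d-1}.
$$
No other node sees interference. Since $n=\binom{M+d-1}{d}$, we may take $\iota/n=d^2/M$. Lemma 2 proves part 3 of Theorem 3.

## VII. Conclusion

We determined the unrestricted computation-communication tradeoff near $r=1$, for $r\ge\lfloor K/2\rfloor$, and for all networks with at most five nodes. We also determined the non-cooperative tradeoff for all parameters.

The full tradeoff remains open. For $K\ge6$ and most loads between $1+1/K$ and $\lfloor K/2\rfloor$, our bounds do not meet, although at integer $r$ their ratio is less than $1+1/r$. The first open integer case is $K=6$, $r=2$, where $11/90\le L^*\le2/15$. We also do not know whether $KL^*(r)$ tends to $1+1/r$ as $K\to\infty$ for a fixed integer $r\ge2$, as it does without cooperation.
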